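\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence and blowup for the 3-D compressible
Euler equations with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider small, smooth, compactly supported perturbations of a constant
state for the 3-D compressible Euler equations with the damping term
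$-\mu(1+t)^{-\la}\rho u$, where $\mu>0$ and $\la\ge0$. Hou, Witt, and Yin
showed that irrotational perturbations stay smooth for all time if
$0\le\la\le1$, and that data satisfying Sideris' sign conditions blow up if
$\la>1$. We give short proofs of both theorems. In the critical case $\la=1$,
the first-order system is exactly scale invariant, and a virial identity for
its linear part gives the required decay for every $\mu>0$. For $\la>1$, a
weighted mean of the density grows like $\log t$, although the physical energy
keeps it bounded.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\na p=-b(t)\rho u,
 \qquad b(t)=\frac{\mu}{(1+t)^\la},\\
&\rho(0,x)=\bar\rho+\ve\rho_0(x),\quad u(0,x)=\ve u_0(x),
\end{aligned}
\right.
\end{equation}
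for the density $\rho$ and the velocity $u$ of a gas in $\R^3$ with pressure
$p=A\rho^\gamma$. The constants satisfy $A,\bar\rho,\mu>0$, $\gamma>1$, and
$\la\ge0$. The functions $\rho_0,u_0$ are smooth and supported in
$\{|x|\le M\}$, and $\ve\in(0,1]$ is such that $\rho(0,\cdot)>0$. By a smooth
solution we mean a $C^\infty$ solution with $\rho>0$.

Without damping, small solutions can break down in finite time
\cite{Si85,CM}. Constant damping prevents this \cite{WY,STW}. Hou, Witt, and
Yin \cite{HWY} found that the transition occurs at $\la=1$. Our purpose is to
give simpler proofs of their two main theorems.

An irrotational flow is described by a potential $\varphi$, compactly supported
in $x$, through
\begin{equation}\label{bern}
u=\na\varphi,\qquad \p_t\varphi+\tfrac12|\na\varphi|^2+h(\rho)+b\varphi=0,
\end{equation}
where $h'(\rho)=p'(\rho)/\rho$ and $h(\bar\rho)=0$. Conservation of mass then
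reads
\begin{equation}\label{pot}
\p_t^2\varphi-p'(\rho)\Delta\varphi+2\na\varphi\cdot\na\p_t\varphi
+\sum_{i,j}\p_i\varphi\,\p_j\varphi\,\p_{ij}\varphi
+b|\na\varphi|^2+\p_t(b\varphi)=0,
\end{equation}
and \eqref{bern} at $t=0$ determines the Cauchy data for \eqref{pot}.

\begin{theorem}[Global existence for $0\le\la\le1$]\label{thm1}
Let $\mu>0$, $0\le\la\le1$, and $\curl u_0\equiv0$. For all sufficiently small
$\ve>0$, problem \eqref{euler} has a global smooth solution $(\rho,u)$, and the
corresponding Cauchy problem for \eqref{pot} has a global smooth solution
$\varphi$. The functions $\rho$, $u$, and each of their derivatives are bounded
on $[0,\infty)\times\R^3$.
\end{theorem}

\begin{remark}
For $\la<1$, several other proofs are available. Hou and Yin \cite{HY} removed
the condition $\curl u_0\equiv0$ in that range (our estimates for $\la<1$ do not
use it either), and decay rates were obtained in \cite{Pan,JM}. The Besov space
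theory of Crin-Barat, Shou, and Zhu \cite{CSZ} covers $\la<1$, and also $\la=1$
if $\mu$ is large. The hard case is $\la=1$ with $\mu$ small, where dispersion
is needed as well as damping. For this case \cite{HY} refers back to
\cite{HWY}, and we know of no other proof.
\end{remark}

The result for $\la>1$ is stated in terms of Sideris' functions \cite{Si85}
\[
q_0(l)=\int_{|x|>l}\frac{(|x|-l)^2}{|x|}\,(\rho(0,x)-\bar\rho)\,dx,\qquad
q_1(l)=\int_{|x|>l}\frac{|x|^2-l^2}{|x|^3}\,x\cdot(\rho u)(0,x)\,dx.
\]
It requires no assumption on $\curl u_0$.

\begin{theorem}[Blowup for $\la>1$]\label{thm2}
Let $\mu>0$, $\la>1$, and $0\le M_0<M$. If
\begin{equation}\label{sign}
q_0(l)>0\quad\text{and}\quad q_1(l)\ge0\qquad\text{for }M_0<l<M,
\end{equation}
then the smooth solution of \eqref{euler} has a finite lifespan $T_\ve$. In
fact, $T_\ve\le e^{C/\ve}$ with $C$ independent of $\ve$.
\end{theorem}

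\begin{remark}
The closest arguments to ours are those of Jin and Zhou \cite{JZ} for $\mu=0$,
$\gamma=2$, and of Lai and Schiavone \cite{LS} for $\mu\ge0$, $\gamma>1$. Both
obtain the bound $e^{C/\ve}$, under sign conditions on exponential moments of
the data in place of \eqref{sign}. Both rely on a blowup lemma for a nonlinear
differential inequality, and \cite{LS} uses Orlicz spaces to reach
$\gamma\ne2$. For $\mu=0$ and all $\gamma>1$, Sideris \cite{Si26} obtains a
bound of the same form from the convexity of the pressure and an iteration.
\end{remark}

We now outline the arguments and say where their ingredients come from. The proof
of Theorem~\ref{thm1} in \cite{HWY} works with \eqref{pot}, whose coefficients
contain the undifferentiated potential. It needs $\langle|x|-t\rangle$-weighted
estimates, Hardy's inequality, an induction on the number of vector fields, and
separate estimates for each type of nonlinear term against each multiplier. None
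of these is needed here. We keep the equations as a symmetric first-order
system, whose nonlinearity is a single bilinear form, and show that the
Lipschitz norm of the solution is integrable in time.

For $\la<1$ this follows from one time-weighted energy with a cross term of
Kawashima type \cite{SK}. For $\la=1$ we use Klainerman's vector field method
\cite{Kl} without Lorentz boosts, as does \cite{HWY}, but we center the scaling
field at $t=-1$. Then the damping produces no commutator terms, and two
\emph{linear} estimates suffice. The first gives $L^2$ decay at some rate
$(1+t)^{-\delta}$. It comes from a virial identity, the first-order form of
Morawetz' multiplier $x\cdot\na$ \cite{Mo}. The second gains a factor
$(1+t)^{-1}$ in $L^\infty$, and is a simple case of the estimates of
Klainerman--Sideris \cite{KS} and Sideris--Thomases \cite{ST}. As in
\cite{Si00}, we use energies of two different orders. The decay estimate may
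then lose a derivative, so the nonlinearity enters it only as a source term.

For Theorem~\ref{thm2} we follow \cite{JZ,LS} in testing the density against the
function of Yordanov and Zhang \cite{YZ}. We rescale this function so that
\eqref{sign} can be used. The simplification is that the physical energy bounds
the resulting functional from above. It is therefore enough to show that the
functional grows, and no blowup lemma or iteration is required. Jensen's
inequality handles all $\gamma>1$ at once.

\medskip
Our notation is as follows.
\begin{itemize}
\item $\tau=1+t$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner
product of $L^2(\R^3)$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\R^3)$.
\item $\na^kf$ is the tensor of all spatial derivatives of order $k$, and
$\Omega=(\Omega_1,\Omega_2,\Omega_3)=x\wedge\na$.
\item $C,c$ are positive constants independent of $t$ and $\ve$. We write
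$f\ls g$ for $f\le Cg$, and $f\approx g$ for $f\ls g\ls f$.
\item $\bar\rho=1$ and $p=\rho^\gamma/\gamma$. This is achieved by dividing
$\rho$ by $\bar\rho$, and $x$ and $u$ by $\sqrt{p'(\bar\rho)}$, which preserves
the form of all hypotheses.
\end{itemize}

\section{Global existence in the case \boldmath$0\le\la\le1$}

Three classical inequalities will be used.

\begin{lemma}
For scalar or vector-valued $f\in C_0^\infty(\R^3)$ and integers $i,j\ge0$,
\begin{align}
\|f\|_\infty&\ls\|\na f\|+\|\na^2f\|,\label{sob}\\
|x|\,|f(x)|&\ls\sum_{|a|\le2}\|\Omega^af\|_{H^1},\label{rot}\\
\bigl\|\,|\na^if|\,|\na^jf|\,\bigr\|
 &\le C_{ij}\|f\|_\infty\|\na^{i+j}f\|.\label{gn}
\end{align}
\end{lemma}

Here \eqref{sob} combines $\|f\|_{L^6}\ls\|\na f\|$ with
$W^{1,6}\subset L^\infty$. Inequality \eqref{rot} combines
$r^2\int_{S^2}|f(r\omega)|^2d\omega\le2\|f\|\|\na f\|$ with
$H^2(S^2)\subset L^\infty(S^2)$. Finally, \eqref{gn} is the
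Gagliardo--Nirenberg--Moser product estimate \cite[Chapter~2]{Ma}.

We put \eqref{euler} in the usual symmetric form, as in \cite{STW}. Let
$\kappa=(\gamma-1)/2$, $\si=(\rho^\kappa-1)/\kappa$, and $U=(\si,u)$. For a pair
$V=(\theta,v)$ consisting of a scalar function and a vector field, define
\begin{align*}
LV&=(\p_t\theta+\dv v,\ \p_tv+\na\theta+bv),\\
N(U,V)&=-(u\cdot\na\theta+\kappa\si\dv v,\ u\cdot\na v+\kappa\si\na\theta).
\end{align*}
As long as $1+\kappa\si>0$, the equations \eqref{euler} are equivalent to
\begin{equation}\label{sys}
LU=N(U,U).
\end{equation}
For small $\ve$, each Sobolev norm of $U(0)$ is $O(\ve)$. By the local theory of
symmetric hyperbolic systems (\cite{Ka}, \cite[Theorems~2.1 and~2.2]{Ma}),
\eqref{sys} has a unique maximal solution, which belongs to
$C^\infty([0,T^*);H^s)$ for every $s$, and $T^*=\infty$ if $\|U(t)\|_{H^3}$ is
bounded on $[0,T^*)$. All estimates in this section refer to $0\le t<T^*$.

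For any $\la\ge0$, a smooth solution satisfies
\begin{equation}\label{supp}
U(t,x)=0\qquad\text{for }|x|\ge t+M.
\end{equation}
Indeed, $\p_t|U|^2+2\dv(\si u)\le C|\na U||U|^2$ and $2|\si u|\le|U|^2$, so one
can integrate over backward cones of slope one and apply Gronwall's inequality.
Also, $\omega=\curl u$ solves the linear equation
$\p_t\omega+u\cdot\na\omega+(b+\dv u)\omega=\omega\cdot\na u$. Hence
$\curl u_0\equiv0$ implies $\curl u\equiv0$.

\begin{lemma}[Energy inequalities]
If $V=(\theta,v)$ is smooth and vanishes for $|x|\ge t+M$, then
\begin{equation}\label{en}
\frac d{dt}\|V\|^2+2b\|v\|^2
\le C\|\na U\|_\infty\|V\|^2+2\|V\|\,\|LV-N(U,V)\|.
\end{equation}
Moreover, for every $k\ge0$,
\begin{equation}\label{hk}
\frac d{dt}\|\na^kU\|^2+2b\|\na^ku\|^2\le C_k\|\na U\|_\infty\|\na^kU\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{ibp}
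\langle LV,V\rangle=\frac12\frac d{dt}\|V\|^2+b\|v\|^2,\qquad
\langle N(U,V),V\rangle
=\int\Bigl(\frac12|V|^2\dv u+\kappa\theta\,v\cdot\na\si\Bigr)dx,
\end{equation}
and \eqref{en} follows. If $V$ is a spatial derivative of $U$ of order $k$, then
$|LV-N(U,V)|\le C_k\sum_{i+j=k-1}|\na^i\na U||\na^j\na U|$ by the Leibniz rule.
Now \eqref{gn} with $f=\na U$ gives \eqref{hk}.
\end{proof}

Because of \eqref{hk}, the theorem will follow once we show that, for some
$\delta>0$,
\begin{equation}\label{goal}
\|\na U(t)\|_\infty\ls\ve\tau^{-1-\delta}.
\end{equation}
We begin with $\la<1$, where no dispersion is needed.

\begin{lemma}\label{lemsub}
If $0\le\la<1$ and $\ve$ is small, then \eqref{goal} holds with $\delta=1/9$.
\end{lemma}

\begin{proof}
Let $\ell=\tau^{4/9}$. The exponent is chosen so that $\ell^{-5/2}$ is
integrable and $\ell^2/\tau\to0$. Put $w=\ell^6/\tau$ and
\[
G=\|U\|^2+\ell^6\|\na^3U\|^2,\qquad D=\|u\|^2+\ell^6\|\na^3u\|^2,\qquad
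J=\sum_{i,j}\langle\p_{ij}u,\na\p_{ij}\si\rangle.
\]
The inequality
$\|f\|_\infty+\|\na f\|_\infty+\|\na^2f\|\ls\|f\|+\|\na^3f\|$, applied to
$U(t,\ell\,\cdot)$ and $u(t,\ell\,\cdot)$, gives
\begin{equation}\label{scaled}
\ell^{3/2}\|U\|_\infty+\ell^{5/2}\|\na U\|_\infty\ls G^{1/2},\qquad
\ell^2\|\na^2u\|\ls D^{1/2}.
\end{equation}
Since $(\ell^6)'\le3w$, the cases $k=0,3$ of \eqref{hk} yield
\begin{equation}\label{G}
G'+2bD\le3w\|\na^3\si\|^2+3\tau^{-1}D+C\ell^{-5/2}G^{3/2}.
\end{equation}
The term $J$ serves to cancel $3w\|\na^3\si\|^2$. By \eqref{gn} we have
$\|\na^2N(U,U)\|\ls\|U\|_\infty\|\na^3U\|$. Hence \eqref{sys} and one
integration by parts give
\[
J'+bJ\le-\|\na^3\si\|^2+\|\na^2\dv u\|^2+C\|U\|_\infty\|\na^3U\|^2.
\]
As $|w'|\ls w/\tau\ls bw$, we also have
$|(w'-bw)J|\le\frac14w\|\na^3\si\|^2+Cb^2w\|\na^2u\|^2$. Using \eqref{scaled}
and $\ell\le\tau$, we obtain
\[
(4wJ)'\le-3w\|\na^3\si\|^2+C\tau^{-1}(1+b^2\ell^2)D+C\ell^{-5/2}G^{3/2}.
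\]
Add this to \eqref{G}. Since $b\tau\to\infty$ and $b\ell^2/\tau\to0$, we have
$\tau^{-1}(1+b^2\ell^2)=o(b)$, so for large $t$ the multiples of $D$ on the
right are absorbed by $2bD$. Furthermore, $|wJ|\ls(\ell/\tau)G$. Thus there is
a time $t_0$, independent of $\ve$, such that $\widetilde G=G+4wJ$ satisfies
\[
\widetilde G\approx G,\qquad
\widetilde G'\le C\tau^{-10/9}\widetilde G^{3/2}\qquad\text{for }t\ge t_0.
\]
For $t\le t_0$, \eqref{G} gives $G'\le C(G+G^{3/2})$. As $G(0)\ls\ve^2$ and
$\tau^{-10/9}$ is integrable, it follows for small $\ve$ that $G\ls\ve^2$ on
$[0,T^*)$. Now \eqref{goal} is a consequence of \eqref{scaled}.
\end{proof}

In the next three lemmas $\la=1$, so that $b=\mu/\tau$. Let $\G$ stand for any of
the seven operators
\[
\p_i,\qquad
\widetilde\Omega_iV=(\Omega_i\theta,\ \Omega_iv-e_i\wedge v)\quad(i=1,2,3),
\qquad S=\tau\p_t+x\cdot\na.
\]
They generate the translations, the rotations
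$V\mapsto(\theta(Qx),Q^{-1}v(Qx))$, and the dilations
$V\mapsto V(e^s\tau,e^sx)$. Both $L$ and $N$ commute with translations and
rotations, and both pick up the factor $e^s$ under dilations. Differentiating
these relations gives
\[
L\G V=(\G+d)LV,\qquad N(\G U,V)+N(U,\G V)=(\G+d)N(U,V),
\]
where $d=1$ for $\G=S$ and $d=0$ otherwise. For a word $a$ of length $|a|$ in
the seven operators, let $\G^a$ be the corresponding product. Repeated
application of the two identities to \eqref{sys} gives
\begin{equation}\label{comm}
L\G^aU=\sum N(\G^{a'}U,\G^{a''}U),
\end{equation}
where the sum is over the $2^{|a|}$ splittings of $a$ into complementary
subwords $a',a''$. We set
\[
E_k(V)=\Bigl(\sum_{|a|\le k}\|\G^aV\|^2\Bigr)^{1/2}.
\]
Call $V=(\theta,v)$ \emph{admissible} if it is smooth, vanishes for
$|x|\ge t+M$, and satisfies $\curl v=0$. The three groups above preserve the
condition $\curl v=0$, so $\G V$ is admissible whenever $V$ is.

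The damping acts only on $v$. The following lemma transfers its effect to
$\theta$.

\begin{lemma}[Virial estimate]\label{lemvir}
There are $\nu,\delta>0$, depending only on $\mu$ and $M$, such that for every
admissible $V$ the quantity
\[
\cE(V)=\|V\|^2-\nu I,\qquad I=\frac1\tau\int\theta\;x\cdot v\,dx,
\]
satisfies $\frac12\|V\|^2\le\cE(V)\le2\|V\|^2$ and
\begin{equation}\label{vir}
\frac d{dt}\cE(V)+\frac{4\delta}\tau\,\cE(V)\le C\|V\|\,\|LV\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $|x|\ls\tau$ on the support of $V$, we have $|I|\ls\|\theta\|\|v\|$. This
gives the first claim if $\nu$ is small. Next,
$-\int\theta\,x\cdot\na\theta\,dx=\frac32\|\theta\|^2$ and, because
$\p_iv_j=\p_jv_i$,
\[
-\int(x\cdot v)\dv v\,dx=\int\Bigl(|v|^2+\frac12\,x\cdot\na|v|^2\Bigr)dx
=-\frac12\|v\|^2.
\]
Writing $LV=(f,g)$, we therefore get
\begin{align*}
\tau I'&=\frac32\|\theta\|^2-\frac12\|v\|^2-(\mu+1)I
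 +\int(f\,x\cdot v+\theta\,x\cdot g)\,dx\\
&\ge\|\theta\|^2-C_0\|v\|^2-C\tau\|V\|\|LV\|,
\end{align*}
with $C_0=C_0(\mu,M)\ge1$. Together with the first identity in \eqref{ibp}, this
shows that
\[
\frac d{dt}\cE(V)+\frac1\tau\bigl(\nu\|\theta\|^2+(2\mu-\nu C_0)\|v\|^2\bigr)
\le C\|V\|\|LV\|.
\]
Choose $\nu\le\mu/C_0$ and $\delta=\nu/8$.
\end{proof}

\begin{lemma}[Pointwise estimate]\label{lempt}
Every admissible $V$ satisfies
\begin{equation}\label{pt}
\|V\|_\infty\ls\tau^{-1}E_3(V)+\|LV\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
In the region $|x|\ge\tau/4$ this follows from \eqref{rot}, because
$\Omega_i-\widetilde\Omega_i$ is a constant matrix. For the remaining region,
let $\chi=\chi_0(x/\tau)$, where $\chi_0\in C_0^\infty(\{|y|<1/2\})$ equals $1$
for $|y|\le1/4$. Put $PV=(\dv v,\na\theta)$. The identity
$\|\na(\chi v)\|^2=\|\dv(\chi v)\|^2+\|\curl(\chi v)\|^2$ and the bound
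$|\curl(\chi v)|=|\na\chi\wedge v|\ls\tau^{-1}|v|$ give
\[
\|\na(\chi V)\|\le\|P(\chi V)\|+C\tau^{-1}\|V\|.
\]
Expressing $\p_t$ through $S$, we have
$PV=LV+\tau^{-1}\bigl(x\cdot\na V-SV-(0,\mu v)\bigr)$. Since $|x|\le\tau/2$ on
the support of $\chi$, it follows that
\[
\|P(\chi V)\|\le\tfrac12\|\na(\chi V)\|+C\|LV\|+C\tau^{-1}E_1(V).
\]
Hence $\|\na(\chi V)\|\ls\tau^{-1}E_1(V)+\|LV\|$. Applying this also to $\p_jV$,
and using $\p_j(\chi V)=\chi\p_jV+(\p_j\chi)V$, we get
$\|\na^2(\chi V)\|\ls\tau^{-1}E_2(V)+\|\na LV\|$. By \eqref{sob}, these two
bounds give \eqref{pt} in the region $|x|\le\tau/4$.
\end{proof}

\begin{lemma}\label{lemcrit}
If $\la=1$, $\curl u_0\equiv0$, and $\ve$ is small, then \eqref{goal} holds with
the constant $\delta$ of Lemma~\ref{lemvir}.
\end{lemma}

\begin{proof}
All $\G^aU$ are admissible. Write $E_k=E_k(U)$ and
$X=\sum_{|a|\le4}\|\G^aU\|_\infty$. Computing time derivatives from
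\eqref{sys}, we see that $E_8(0)\ls\ve$.

Each term in \eqref{comm} is bounded by $C|\G^{a'}U||\na\G^{a''}U|$. The orders
of the two factors add up to $|a|+1$, so for $|a|\le8$ one of them is at most
$4$. The other is at most $8$, except in the term $N(U,\G^aU)$ with $|a|=8$.
Thus
\begin{equation}\label{src}
\sum_{|a|\le7}\|L\G^aU\|+\sum_{|a|\le8}\|L\G^aU-N(U,\G^aU)\|\ls XE_8.
\end{equation}
Let $\cE=\sum_{|a|\le7}\cE(\G^aU)\approx E_7^2$. We apply \eqref{pt},
\eqref{vir}, and \eqref{en} to $V=\G^aU$ with $|a|\le4$, $|a|\le7$, and
$|a|\le8$, respectively. By \eqref{src},
\begin{equation}\label{three}
X\le C\tau^{-1}E_7+CXE_8,\qquad
\cE'+\frac{4\delta}\tau\cE\le CXE_7E_8,\qquad
(E_8^2)'\le CXE_8^2.
\end{equation}
Suppose that $E_8\le\sqrt\ve$ on an interval $[0,t_1]$. For small $\ve$, the
first inequality in \eqref{three} gives $X\ls\tau^{-1}E_7$ on this interval. The
second then gives $\cE'+2\delta\tau^{-1}\cE\le0$. Hence
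\[
E_7\ls\ve\tau^{-\delta},\qquad X\ls\ve\tau^{-1-\delta}.
\]
The third inequality now yields $E_8\le C\ve$, with $C$ independent of $t_1$.
For small $\ve$ this is less than $\frac12\sqrt\ve$. By continuity, all these
bounds hold on $[0,T^*)$. Since $\|\na U\|_\infty\le X$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $\ve$ so small that Lemma~\ref{lemsub} or Lemma~\ref{lemcrit} applies. By
\eqref{goal}, \eqref{hk}, and Gronwall's inequality,
$\|U(t)\|_{H^k}\le C_k\ve$ on $[0,T^*)$ for every $k$. Hence $T^*=\infty$, and
all spatial derivatives of $U$ are bounded. By \eqref{sys} and the boundedness
of the derivatives of $b$, so are all space-time derivatives. As
$\|\si\|_\infty\ls\ve$, we may assume that $1+\kappa\si\ge\frac12$. Then
$\rho=(1+\kappa\si)^{1/\kappa}$ and $u$ solve \eqref{euler} and have the stated
properties.

Finally, let $\varphi(t,x)=\int_{-\infty}^{x_1}u_1(t,s,x_2,x_3)\,ds$. Since
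$\curl u=0$ and \eqref{supp} holds, $\na\varphi=u$, and $\varphi$ vanishes on
the connected set $\{|x|>t+M\}$. The function
$\p_t\varphi+\frac12|\na\varphi|^2+h(\rho)+b\varphi$ also vanishes there, and
its gradient is zero by the momentum equation. This proves \eqref{bern}.
Inserting \eqref{bern} into the mass equation, written as
$(\p_t+u\cdot\na)h(\rho)+p'(\rho)\dv u=0$, gives \eqref{pot}.
\end{proof}

\section{Blowup in the case \boldmath$\la>1$}

This section uses only the support property \eqref{supp} from the previous one.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(\rho,u)$ be smooth on $[0,T_\ve)\times\R^3$. For a constant $k\ge1$ to be
fixed below, put
\[
\Phi(x)=\frac1{4\pi}\int_{S^2}e^{kx\cdot\omega}d\omega=\frac{\sinh k|x|}{k|x|},
\qquad F(t)=\int(\rho-1)\Phi\,dx,\qquad z(t)=e^{-kt}F(t).
\]
The function $\Phi$ is positive and convex, and $\Delta\Phi=k^2\Phi$. The
function
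\[
\Pi(\rho)=p(\rho)-p(1)-(\rho-1)
\]
is nonnegative and strictly convex. By \eqref{euler}, \eqref{supp}, and
integration by parts, $F'=\int\rho u\cdot\na\Phi\,dx$ and
\begin{equation}\label{F}
F''+bF'=\int\Bigl(\sum_{i,j}\rho u_iu_j\p_{ij}\Phi
 +\bigl(p(\rho)-p(1)\bigr)\Delta\Phi\Bigr)dx
\ge k^2F+k^2\int\Pi(\rho)\Phi\,dx.
\end{equation}

\subsubsection*{Step 1: Choice of \boldmath$k$.}

Direct integration shows that
\[
\Phi(x)=1+\frac{k^2}2\int_0^{|x|}\frac{(|x|-l)^2}{|x|}\cosh(kl)\,dl.
\]
The gradient of the kernel $(|x|-l)^2/|x|$ is $(|x|^2-l^2)x/|x|^3$. Hence
\[
F(0)=\ve\int\rho_0\,dx+\frac{k^2}2\int_0^Mq_0(l)\cosh(kl)\,dl,\qquad
F'(0)=\frac{k^2}2\int_0^Mq_1(l)\cosh(kl)\,dl.
\]
Fix $M_1\in(M_0,M)$. We have $|q_0|+|q_1|\ls\ve$, and $q_0/\ve$ does not depend
on $\ve$. So \eqref{sign} gives
\[
F(0)\ge\ve k^2\bigl(c\cosh kM_1-C\cosh kM_0\bigr),\qquad
F'(0)\ge-C\ve k^2\cosh kM_0,
\]
with $c,C$ independent of $k$. We can therefore fix $k$, independently of $\ve$,
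so large that
\begin{equation}\label{init}
F(0)\ge\ve,\qquad F'(0)+kF(0)\ge\ve.
\end{equation}
From now on constants may depend on $k$.

\subsubsection*{Step 2: The energy bounds \boldmath$z$.}

Conservation of mass and the energy balance for \eqref{euler} give
\[
\frac d{dt}\int\Bigl(\frac12\rho|u|^2+\frac{\Pi(\rho)}{\gamma-1}\Bigr)dx
=-b\int\rho|u|^2dx\le0.
\]
Thus $\int\Pi(\rho)\,dx\ls\ve^2$. On the ball $B_t=\{|x|\le t+M\}$ we have
$\Phi\ls e^{kt}/\tau$, and $m(t)=\int_{B_t}\Phi\,dx\approx\tau e^{kt}$. By
Jensen's inequality for the probability measure $\Phi\,dx/m$ on $B_t$,
\[
m\,\Pi\Bigl(1+\frac Fm\Bigr)\le\int\Pi(\rho)\Phi\,dx\ls\frac{\ve^2e^{kt}}\tau.
\]
In particular $\Pi(1+F/m)\ls1$, so $F/m$ stays in a fixed bounded interval
$(-1,C]$. On that interval $\Pi(1+y)\ge cy^2$. We conclude that
\begin{equation}\label{two}
\frac{z^2}\tau\ls e^{-kt}\int\Pi(\rho)\Phi\,dx\ls\frac{\ve^2}\tau,
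\qquad\text{and hence}\qquad|z|\ls\ve.
\end{equation}

\subsubsection*{Step 3: Logarithmic growth.}

Let $Y=z'+2kz=e^{-kt}(F'+kF)$ and $\beta(t)=\exp\int_0^tb(s)\,ds$. Since
$\la>1$, we have $1\le\beta\le\beta_\infty=e^{\mu/(\la-1)}$. By \eqref{F},
\eqref{init}, and \eqref{two},
\begin{equation}\label{Y}
(\beta Y)'\ge\beta\Bigl(kbz+\frac{cz^2}\tau\Bigr),\qquad
z(0)\ge\ve,\quad Y(0)\ge\ve.
\end{equation}
As long as $z>0$, this gives $Y\ge\ve/\beta_\infty$, and therefore
\[
z(t)=e^{-2kt}z(0)+\int_0^te^{-2k(t-s)}Y(s)\,ds\ge\frac\ve{2k\beta_\infty}.
\]
So $z$ never reaches zero, and this lower bound holds on all of $[0,T_\ve)$.
Inserting it into \eqref{Y} gives $Y(t)\ge c\ve^2\log(1+t)$. If $t\ge0$ and
$t+1<T_\ve$, then \eqref{two} implies
\[
c\ve^2\log(1+t)\le\int_t^{t+1}Y\,ds=z(t+1)-z(t)+2k\int_t^{t+1}z\,ds\le C\ve.
\]
Thus $T_\ve\le e^{C/\ve}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} D.~Christodoulou and S.~Miao, \emph{Compressible Flow and Euler's
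Equations}, International Press, 2014.

\bibitem{CSZ} T.~Crin-Barat, L.-Y.~Shou, and Q.~Zhu, Long-time dynamics of
partially dissipative hyperbolic systems with non-autonomous coefficients,
arXiv:2609.11329.

\bibitem{HWY} F.~Hou, I.~Witt, and H.~Yin, On the global existence and blowup of
smooth solutions of 3-D compressible Euler equations with time-depending
damping, arXiv:1510.04613 (2015). Journal version: Global existence and blowup
of smooth solutions of 3-D potential equations with time-dependent damping,
Pacific J. Math. 292 (2018), 389--426. We refer to the 2015 version.

\bibitem{HY} F.~Hou and H.~Yin, On the global existence and blowup of smooth
solutions to the multi-dimensional compressible Euler equations with
time-depending damping, Nonlinearity 30 (2017), 2485--2517; arXiv:1606.08935.

\bibitem{JM} S.~Ji and M.~Mei, Optimal decay rates of the compressible Euler
equations with time-dependent damping in $\R^n$: (I) under-damping case,
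arXiv:2006.00401.

\bibitem{JZ} Z.~Jin and Y.~Zhou, Formation of finite-time singularities for
nonlinear elastodynamics with small initial disturbances, arXiv:1904.01796.

\bibitem{Ka} T.~Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Kl} S.~Klainerman, Uniform decay estimates and the Lorentz invariance
of the classical wave equation, Comm. Pure Appl. Math. 38 (1985), 321--332.

\bibitem{KS} S.~Klainerman and T.~C.~Sideris, On almost global existence for
nonrelativistic wave equations in 3D, Comm. Pure Appl. Math. 49 (1996),
307--321.

\bibitem{LS} N.-A.~Lai and N.~M.~Schiavone, Lifespan estimates for the
compressible Euler equations with damping via Orlicz spaces techniques,
arXiv:2211.11377.

\bibitem{Ma} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, 1984.

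\bibitem{Mo} C.~S.~Morawetz, The decay of solutions of the exterior
initial-boundary value problem for the wave equation, Comm. Pure Appl. Math. 14
(1961), 561--568.

\bibitem{Pan} X.~Pan, Global existence and asymptotic behavior of solutions to
the Euler equations with time-dependent damping, arXiv:1609.06286.

\bibitem{SK} Y.~Shizuta and S.~Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation,
Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Si85} T.~C.~Sideris, Formation of singularities in three-dimensional
compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{Si00} T.~C.~Sideris, Nonresonance and global existence of prestressed
nonlinear elastic waves, Ann. of Math. 151 (2000), 849--874.

\bibitem{Si26} T.~C.~Sideris, Lifespan bounds and super-classical propagation
for weak solutions of the three-dimensional compressible Euler equations,
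arXiv:2607.20290.

\bibitem{ST} T.~C.~Sideris and B.~Thomases, Local energy decay for solutions of
multi-dimensional isotropic symmetric hyperbolic systems, J. Hyperbolic Differ.
Equ. 3 (2006), 673--690.

\bibitem{STW} T.~C.~Sideris, B.~Thomases, and D.~Wang, Long time behavior of
solutions to the 3D compressible Euler equations with damping, Comm. Partial
Differential Equations 28 (2003), 795--816.

\bibitem{WY} W.~Wang and T.~Yang, The pointwise estimates of solutions for Euler
equations with damping in multi-dimensions, J. Differential Equations 173
(2001), 410--450.

\bibitem{YZ} B.~T.~Yordanov and Q.~S.~Zhang, Finite time blow up for critical
wave equations in high dimensions, J. Funct. Anal. 231 (2006), 361--374.

\end{thebibliography}

\end{document}
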